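\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\kg}{\mathfrak g}
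\newcommand{\kh}{\mathfrak h}
\newcommand{\ka}{\mathfrak a}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Metric independence of equivariant analytic torsion]{Metric independence of equivariant analytic torsion for noncompact conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochs and Saratchandran showed that equivariant analytic torsion of a proper, cocompact action converges and is constant along a path of metrics, provided that heat kernel decay outweighs the growth of the conjugacy class everywhere on the path. We remove this hypothesis in two settings where classes grow exponentially: actions by connected semisimple Lie groups with finite centre, and universal covers of closed, odd-dimensional hyperbolic manifolds with arbitrary metrics. The second result proves a conjecture of Lott on delocalised $L^2$-invariants. For classes of polynomial growth, we give a sharp condition that involves only one metric. Examples show that for general groups, both convergence and metric independence can fail, even if the Laplacian is invertible.
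\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

The analytic torsion of a closed manifold is built from a Riemannian metric, but does not depend on it if the twisted cohomology vanishes \cite{RS}. This property was extended to $L^2$-torsion by Lott \cite{Lott92} and Mathai \cite{Mathai}. Lott \cite{Lott99} then attached Betti numbers, torsion and $\eta$-invariants to nontrivial conjugacy classes in the fundamental group. He proved metric independence of this torsion for finite classes, assuming that $L^2$-cohomology vanishes and that the Novikov--Shubin invariants are positive. For odd-dimensional hyperbolic manifolds, he found that the torsion of the hyperbolic metric determines the marked length spectrum. He conjectured that on these manifolds, his invariants exist for every metric and do not depend on it.

Hochs and Saratchandran \cite{HS} placed these constructions in a general setting. Let a unimodular group $G$ act properly and cocompactly on an oriented manifold $M$, and let $\Delta$ be the Laplacian of an invariant metric, twisted by a flat, unitary $G$-vector bundle $E$. An element $g\in G$ defines a trace $\Tr_g$, by integration of Schwartz kernels over its conjugacy class, and hence a torsion $T_g$. The definitions are recalled in section \ref{sec def}.

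The main theorem of \cite{HS} involves a function $F_1$ such that the heat kernel is bounded by $F_1(t)e^{-a\dist^2/t}$, and a function $F_3(t)$ that is a Gaussian-weighted volume of the conjugacy class at scale $\sqrt t$. It states that if $\ker\Delta=0$, and
\begin{equation}\label{eq HS}
F_1(t)F_3(t)=\cO(t^{-\alpha})\quad\text{for some $\alpha>0$}
\end{equation}
along a whole path of metrics, then $T_g$ converges and is constant on that path. Our aim is to find out how much of \eqref{eq HS} is needed.

\subsection*{Summary of main results}

Let $\Theta(t):=\Tr_e(e^{-t\Delta})$. Let $V(r)$ be the volume of the part of the conjugacy class that moves a base point by at most $r$.

\begin{theorem}\label{thm poly}
Suppose that $\ker\Delta=0$, and that $V\leq v$ for a nondecreasing function $v\geq1$ satisfying $v(2r)\leq Cv(r)$.
\begin{itemize}
\item[(a)] If $\Theta(t)v(\sqrt t)=\cO(t^{-\alpha})$ for one invariant metric and some $\alpha>0$, then $T_g$ converges for all invariant metrics, and has the same value for all of them.
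\item[(b)] If only $\Theta(t)v(\sqrt t)\to0$ for one invariant metric, then the existence of $T_g$ as an improper integral, and its value, are independent of the metric.
\end{itemize}
\end{theorem}

For a noncompact class, $\Theta(t)V(\sqrt t)=\cO(F_1(t)F_3(t))$. So if $V(r)$ is comparable to a power of $r$, it is enough to have \eqref{eq HS} for a single metric. The proof also provides a function $F_1$ that is independent of the metric up to a constant, which addresses a question in \cite{HS}.

If the class grows exponentially and $0$ lies in the spectrum of $\Delta$, then \eqref{eq HS} is false. The next two theorems, which are our main results, allow this and assume nothing about heat kernels.

\begin{theorem}\label{thm ss}
Let $G$ be a connected, real semisimple Lie group with finite centre, $K<G$ maximal compact, and $\delta:=\rank G-\rank K$. Let $g$ be semisimple. For all $M$, $E$ and invariant metrics, $T_g$ converges. It is independent of the metric if $\ker\Delta=0$. Furthermore, in every degree $p$,
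\begin{itemize}
\item[(a)] if $\delta>0$, then $\ker\Delta^p=0$ and $\Tr_g(e^{-t\Delta^p})=\cO(t^{-\delta/2})$;
\item[(b)] if $\delta=0$, then $\Tr_g(e^{-t\Delta^p})$ converges exponentially fast to the $g$-trace of the projection onto $\ker\Delta^p$.
\end{itemize}
\end{theorem}

So the delocalised Novikov--Shubin numbers of \cite{HS} are always positive in this setting. The exponent $\delta/2$ is attained for $g=e$ and $M=G/K$, see \cite{LM,Olbrich}.

\begin{theorem}[Lott's conjecture]\label{thm Lott}
Let $X$ be a closed, connected, oriented manifold of odd dimension at least $3$ that admits a hyperbolic metric. Let $\pi_1(X)$ act on the universal cover, and let $g\in\pi_1(X)$ be nontrivial. For every Riemannian metric on $X$, the delocalised Betti numbers at $g$ exist and are zero, and $T_g$ and the delocalised $\eta$-invariant of the signature operator converge. Their values do not depend on the metric.
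\end{theorem}

One would like vanishing of $\ker\Delta$ to be sufficient for all groups. This is false, and theorem \ref{thm poly}(b) is sharp.

\begin{theorem}\label{thm ex}
\begin{itemize}
\item[(a)] For every $l\geq1$, there is an action by $\Z^l\rtimes\Z/2$ and an element $g$, with $\ker\Delta=0$, $V(r)\asymp r^l$ and $\Theta(t)V(\sqrt t)\asymp1$, such that $T_g$ converges to different values for two invariant metrics.
\item[(b)] There is a free action by a finitely generated group on a connected manifold, with $\Delta$ invertible, such that for all $g\neq e$, the torsion $T_g$ converges for every invariant metric but depends on it. For another such action, $T_g$ diverges for all $g\neq e$ and all invariant metrics.
\end{itemize}
All these manifolds are odd-dimensional.
\end{theorem}

\subsection*{Earlier work on the $g$-trace at large times}

For infinite classes in discrete groups, convergence of delocalised $\eta$-invariants is known under a spectral gap assumption, for hyperbolic groups \cite{Puschnigg} or if the gap is large enough \cite{CWXY}. A divergent example was found in \cite{PS}. In theorem \ref{thm Lott} there is no gap.

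For semisimple groups, Bismut's formula \cite{Bismut} evaluates $g$-traces of the Casimir heat operator on $G/K$, and Shen, Song and Tang \cite{SST} derived large time asymptotics from it for $g=e$. The closest result to theorem \ref{thm ss} that we know is by Piazza, Posthuma, Song and Tang \cite{PPST}, who proved convergence of delocalised $\eta$-invariants of certain $\mathrm{Spin}^c$-Dirac operators on proper $G$-manifolds.

Theorem \ref{thm poly} combines the comparison argument of Gromov and Shubin \cite{GS} with the finite propagation method of \cite{CGT,Sikora}. Theorem \ref{thm ss} rests on a quantitative form of Wigner's lemma \cite{BW}. In the proof of theorem \ref{thm Lott}, repeated commutators localise the $g$-trace near the axis of $g$, much as in the theory of finitely summable Fredholm modules. Exponential mixing then shows that at low energy, any invariant metric behaves like a multiple of the hyperbolic one. This is a form of homogenisation; decay of matrix coefficients was used in a related way by Cowling and Steger \cite{CS}. Theorem \ref{thm ex}(b) uses a group constructed by Osin \cite{Osin}, and the method of \cite{FW,HRS} for producing invertible Laplacians.

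\subsection*{Future work}

We do not treat lattices of higher rank with arbitrary metrics, and the decay exponent behind theorem \ref{thm Lott} is not explicit. For general classes of superpolynomial growth, we do not know if \eqref{eq HS} at the two ends of a path is enough for the torsions to agree.

\section{Equivariant analytic torsion}\label{sec def}

Let $M$ be a connected, oriented manifold of dimension $n$. Let $G$ be a unimodular, locally compact group acting properly and cocompactly on $M$, preserving the orientation and some Riemannian metric. Let $E\to M$ be a Hermitian $G$-vector bundle with a flat, invariant, Hermitian connection $d$.

A \emph{metric} is a $G$-invariant Riemannian metric, and a \emph{path} is a smooth family $(\lambda_\tau)_{\tau\in[0,1]}$ of metrics. Any two metrics are joined by a path. On $W:=\bigwedge T^*M\otimes E$ we have the operators $D=d+d^*$ and $\Delta=D^2$, the number operator $F$, and the projection $P$ onto the $L^2$-kernel $\ker\Delta$. The letter $A$ always denotes a smooth, invariant endomorphism of $W$ with $\|A\|\leq1$. Positive constants $C,c$ may change from line to line. They are uniform in $A$, and in the metric as it runs through a given path.

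Let $g\in G$ have unimodular centraliser $Z$. Fix $o\in M$, and let $V(r)$ be the invariant volume of $\{hZ;\dist(hgh^{-1}o,o)\leq r\}$. We assume that these sets are compact, and that $V(r)=\cO(e^{ar^2})$ for all $a>0$. This amounts to the existence of a \v{S}varc--Milnor function in the sense of \cite{HS}. As noted there, it holds for finitely generated groups, and for semisimple elements of semisimple groups.

Let $\psi,\psi_Z\geq0$ be cutoff functions for $G$ and $Z$, so that $\int_G\psi(xm)\,dx=\int_Z\psi_Z(zm)\,dz=1$. The $g$-trace of an equivariant operator $T$ with smooth kernel $\kappa$ is
\begin{equation}\label{eq Trg}
\begin{split}
\Tr_g(T)&=\int_{G/Z}\int_M\psi(m)\tr\bigl(hgh^{-1}\kappa(hg^{-1}h^{-1}m,m)\bigr)\,dm\,d(hZ)\\
&=\int_M\psi_Z(m)\tr\bigl(g\kappa(g^{-1}m,m)\bigr)\,dm,
\end{split}
\end{equation}
whenever this converges absolutely; see \cite{HS} for the second equality. We write $\Str_g(T):=\Tr_g((-1)^FT)$ and $\cT_g(t):=\Str_g(F(e^{-t\Delta}-P))$. Then $T_g$ is defined by
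\begin{equation}\label{eq torsion}
-2\log T_g=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\cT_g(t)\,dt+\int_1^\infty\cT_g(t)\frac{dt}t,
\end{equation}
with meromorphic continuation in the first term. As in \cite{HS}, we say that $T_g$ \emph{converges} if the first term is defined and $\cT_g(t)=\cO(t^{-\alpha})$ for some $\alpha>0$.

Metrics have bounded geometry, uniformly along a path. So we have uniform local elliptic estimates, and on bounded time intervals the heat kernel and its derivatives have bounds $Ct^{-a}e^{-c\dist^2/t}$. If $\supp\hat\phi\subset[-r,r]$, then $\phi(D)$ has \emph{propagation} at most $r$, meaning that it enlarges supports by at most $r$. See \cite{CGT}. Cutting off the Fourier transform of the Gaussian gives, for $r\geq1$, even functions $\phi_r$ such that the Fourier transform of $e^{-x^2}-\phi_r(x)$ is supported in $[-r,r]$, and for all $N$,
\begin{equation}\label{eq tail}
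|\phi_r(x)|\leq C_Ne^{-r^2/20}(1+x^2)^{-N}.
\end{equation}

If $S$ and $T$ have kernels with Gaussian decay, then $\Tr_g(ST)=\Tr_g(TS)$. Indeed, the left hand side is the absolutely convergent integral of $\psi_Z(m)$ times a $Z$-invariant function of $(m,m')$, and by unimodularity we may replace $\psi_Z(m)$ by $\psi_Z(m')$. Writing $e^{-t\Delta}=(e^{-t\Delta/2})^2$, we see that products of heat operators and invariant differential operators may be permuted cyclically under $\Tr_g$.

\begin{lemma}\label{lem small}
As $t\downarrow0$, there is an asymptotic expansion $\Tr_g(Ae^{-t\Delta})\sim t^{-n/2}\sum_{j\geq0}a_jt^j$. It is uniform along a path if $A$ depends smoothly on $\tau$.
\end{lemma}
\begin{proof}
In the last integral in \eqref{eq Trg}, the region where $\dist(m,gm)\geq1$ contributes $\cO(e^{-c/t})$. The remaining region is compact modulo $Z$, so we can choose $\psi_Z$ with compact support there. The equivariant heat kernel expansion (theorem 6.11 in \cite{BGV}), which is local, gives a series $t^{-\dim Y/2}\sum_j a_{j,Y}t^j$ for each component $Y$ of $M^g$. These components have even codimension, because $g$ preserves the orientation.
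\end{proof}

So the first term in \eqref{eq torsion} is defined whenever \eqref{eq Trg} converges for the components of $P$.

Let $N_p(r)$ be the $e$-trace of the spectral projection for $(0,r]$ of $\Delta$ on coexact $p$-forms. The following argument is from \cite{GS}.

\begin{lemma}\label{lem GS}
Vanishing of $\ker\Delta$ is independent of the metric. If $N_p$ and $N'_p$ belong to two metrics on a path, then $N'_p(r)\leq N_p(Cr)$.
\end{lemma}
\begin{proof}
The two $L^2$-norms are equivalent, and $\ker\Delta$ is isomorphic to reduced $L^2$-cohomology. The number $N_p(r)$ is the supremum of the von Neumann dimensions of the closed, invariant subspaces of $L^2\Omega^p/\ker d$ on which $\|du\|^2\leq r\|u\|^2$. Both sides of this inequality change by bounded factors, and dimensions do not change.
\end{proof}

\section{Metric independence}

\subsection{Derivatives of equivariant analytic torsion}

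We need the Ray--Singer variation formula (compare \cite{HS,Lott99}) in a form that involves only finite times. Given a path, define the bundle endomorphisms $H_\tau$ by $(u,u')_{L^2,\tau}=(H_\tau u,u')_{L^2,0}$, and set $U:=H^{-1}\dot H$. Let
\[
I_\tau(t):=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^tu^{s-1}\Str_g(Fe^{-u\Delta_\tau})\,du.
\]

\begin{lemma}\label{lem var}
If $n$ is odd, then $I_1(t)-I_0(t)=\int_0^1\Str_g(U_\tau e^{-t\Delta_\tau})\,d\tau$.
\end{lemma}
\begin{proof}
The derivative of $d^*$ with respect to $\tau$ is $[d^*,U]$. By cyclicity and the relation $[F,d]=d$,
\[
\Str_g(F\dot\Delta e^{-t\Delta})=\Str_g(d[d^*,U]e^{-t\Delta})=\Str_g(U\Delta e^{-t\Delta}).
\]
The Gaussian bounds allow us to apply Duhamel's formula under $\Str_g$, so
\[
\partial_\tau\Str_g(Fe^{-t\Delta})=t\,\partial_t\Str_g(Ue^{-t\Delta}).
\]
Divide by $t$, integrate over $[0,1]\times[t_0,t]$, and take constant terms in the expansions as $t_0\downarrow0$. By lemma \ref{lem small}, only half-integer powers of $t_0$ occur in the heat traces. So the left hand side gives $I_1(t)-I_0(t)$, and the boundary term at $t_0$ gives zero.
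\end{proof}

\begin{corollary}\label{cor crit}
Suppose that $\ker\Delta=0$, and that $\Tr_g(Ae^{-t\Delta})\to0$ as $t\to\infty$, uniformly in $A$ and along every path. Then the existence of \eqref{eq torsion} as an improper integral, and its value, are independent of the metric.
\end{corollary}
\begin{proof}
The expression \eqref{eq torsion} is $\lim_{t\to\infty}I_\tau(t)$, so for odd $n$ we apply lemma \ref{lem var}. For even $n$, Hodge duality gives $\cT_g(t)=\frac n2\Str_g(e^{-t\Delta})$. This is constant in $t$, because $\Str_g(D^2e^{-t\Delta})=0$ by cyclicity. Hence it is zero.
\end{proof}

\subsection{Conjugacy classes of polynomial growth}

For large $N$, set
\begin{equation}\label{eq ThetaN}
\Theta_N(t):=\Tr_e\bigl((1+t\Delta)^{-N}\bigr)=\frac1{\Gamma(N)}\int_0^\infty e^{-s}s^{N-1}\Theta(st)\,ds.
\end{equation}
If $\ker\Delta=0$, then by lemma \ref{lem GS}, a change of metric changes $\Theta_N$ by a bounded factor.

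\begin{proposition}\label{prop F1}
For $t\geq1$, the heat kernel satisfies
\[
\|\kappa_t(m,m')\|\leq C\,\Theta_N(t)e^{-c\dist(m,m')^2/t}.
\]
\end{proposition}
\begin{proof}
Let $\phi$ be rapidly decreasing. By the Cauchy--Schwarz inequality, the kernel of $\phi(D)$ is bounded by $\sup_m\int_M\|\kappa(m,m')\|^2dm'$, where $\kappa$ is the kernel of $|\phi|^{1/2}(D)$. Apply the Sobolev inequality on the unit ball around $m$. The integral of a nonnegative, invariant function over a unit ball is at most $C$ times its integral against $\psi$. So the supremum is at most $C\Tr_e((1+\Delta)^{2n}|\phi|(D))$.

Let $r=\dist(m,m')/2\sqrt t$. If $r<1$, take $\phi(x)=e^{-tx^2}$. Otherwise, $\kappa_t$ agrees at $(m,m')$ with the kernel of $\phi_r(\sqrt tD)$, and we use \eqref{eq tail}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm poly}]
Distances for different metrics are comparable. By proposition \ref{prop F1} and summation over dyadic shells, we have along any path
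\[
|\Tr_g(Ae^{-t\Delta})|\leq C\,\Theta_N(t)v(\sqrt t),
\]
where $\Theta_N$ belongs to the given metric. Write $\beta(t):=\Theta(t)v(\sqrt t)$. There is a $b>0$ such that $v(\sqrt t)\leq C(1+s^{-b})v(\sqrt{st})$. So by \eqref{eq ThetaN}, the right hand side is at most
\[
C\int_0^\infty e^{-s}s^{N-1}(1+s^{-b})\beta(st)\,ds.
\]
In case (b), $\beta(st)\leq C(1+s^{-n/2})$ for $t\geq1$, so for large $N$ the integral tends to zero by dominated convergence. In case (a), $\beta(st)\leq C(st)^{-\alpha}(1+s^{-n/2})$, so it is $\cO(t^{-\alpha})$. Now apply corollary \ref{cor crit}.
\end{proof}

\section{Semisimple Lie groups}

Let $G$, $K$, $\delta$ and $g$ be as in theorem \ref{thm ss}.

\subsection{Orbital integrals}

Let $|x|$ be the distance from $eK$ to $xK$ in $G/K$. The Schwartz space $\cC(G)$ consists of the smooth functions all of whose left and right derivatives are square-integrable against all powers of $1+|x|$.

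Let $H=T_HA_H$ be a Cartan subgroup, stable under the Cartan involution, and let $M_HA_HN_H$ be an associated parabolic subgroup. For an irreducible tempered representation $\sigma$ of $M_H$ and $\nu\in\ka_H^*$, let $\pi_{\sigma,\nu}$ be the unitarily induced representation. For regular $h\in H$, write
\[
J_f(h):=|\det(1-\Ad(h))_{\kg/\kh}|^{1/2}\int_{G/A_H}f(xhx^{-1})\,dx,
\]
and similarly on $M_H$. We use the following results of Harish-Chandra, with suitably normalised measures; see \cite{HC66,HC75} and the books \cite{Knapp,Var}.
\begin{enumerate}
\item The integral $O_g(f)=\int_{G/Z}f(hgh^{-1})\,d(hZ)$ converges absolutely on $\cC(G)$, and is continuous.
\item (Limit formula.) After conjugating $g$, there are an $H$ containing $g$ and a constant coefficient differential operator $\partial$ on $\kh$, such that $O_g(f)=\lim_{X\to0}\partial J_f(g\exp X)$. The limit is taken in an open cone in which $g\exp X$ is regular for small $X$.
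\item (Descent.) The function
\[
f_\nu(m):=\int_{A_H}\int_K\int_{N_H}f(kmank^{-1})a^{\rho+i\nu}\,dn\,dk\,da
\]
lies in $\cC(M_H)$, and $J_f(ta)=\int J_{f_\nu}(t)a^{-i\nu}d\nu$. The operator $\sigma(f_\nu)$ is the integral over the diagonal of the kernel of $\pi_{\sigma,\nu}(f)$ on $K\times K$. So it has the same trace as $\pi_{\sigma,\nu}(f)$, and is zero if $\pi_{\sigma,\nu}(f)$ is.
\item If $\varphi\in\cC(M_H)$, and $\sigma(\varphi)=0$ for all tempered $\sigma$ outside a finite set $\Sigma$ of discrete series representations, then $J_\varphi=\sum_{\sigma\in\Sigma}\tr(\sigma(\varphi))e_\sigma$ on the regular set of $T_H$. Here $e_\sigma$, the normalised conjugate character of $\sigma$, is locally a finite sum of exponentials.
\end{enumerate}

Let $\chi$ be the infinitesimal character of a finite-dimensional irreducible representation of $\kg$. Choose polynomial generators $z_i\in\ker\chi$ of the centre $\mathcal Z$ of the enveloping algebra. We call a representation \emph{$\ep$-close} if each $z_i$ acts on its contragredient by a scalar of modulus at most $\ep$.

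\begin{lemma}\label{lem close}
Let $\ep$ be small. If $\pi_{\sigma,\nu}$ is $\ep$-close, then $\dim A_H=\delta$, $|\nu|\leq C\ep$, and $\sigma$ lies in a fixed finite set $\Sigma$ of discrete series representations. If $f\in\cC(G)$, and $\pi_{\sigma,\nu}(f)=0$ whenever $\pi_{\sigma,\nu}$ is not $\ep$-close, then with $H$ as in (2),
\[
|O_g(f)|\leq C\ep^\delta\sup_{\sigma\in\Sigma,\,\nu}|\tr\pi_{\sigma,\nu}(f)|.
\]
\end{lemma}
\begin{proof}
The parameter $\Lambda_0$ of the character contragredient to $\chi$ is regular and integral. By regularity, the $z_i$ give local coordinates near it. So the infinitesimal character $\Lambda$ of $\pi_{\sigma,\nu}$ is within $C\ep$ of a Weyl conjugate of $\Lambda_0$.

The representation $\sigma$ occurs in a representation unitarily induced from a discrete series. Hence we can take $\Lambda\in i\kh'^*$, for a Cartan subgroup $H'$ with $A_{H'}\supset A_H$. On the coroot of a real root, $\Lambda$ is imaginary, whereas the conjugates of $\Lambda_0$ take nonzero integer values. So $\kh'$ has no real roots, and $\dim A_{H'}$ has its least possible value $\delta$. Therefore $A_{H'}=A_H$, and $\sigma$ is in the discrete series. Its infinitesimal character is bounded, which leaves finitely many choices. Finally, $\nu$ is the imaginary part of $\Lambda$ relative to the real span of the roots, so $|\nu|\leq C\ep$.

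For $f$ as stated, (3) and (4) give $J_f=0$ if $\dim A_H\neq\delta$, and otherwise
\[
J_f(ta)=\sum_{\sigma\in\Sigma}\int_{|\nu|\leq C\ep}\tr(\pi_{\sigma,\nu}(f))\,e_\sigma(t)a^{-i\nu}\,d\nu.
\]
The estimate follows from (2).
\end{proof}

\subsection{Forms of low energy}

Let $\cL$ denote the action by the enveloping algebra on sections of $W$.

\begin{lemma}\label{lem Wigner}
The bundle $E$ is an orthogonal sum of parallel, invariant subbundles, for each of which there is a $\chi$ as above with the following property. For all $z\in\ker\chi$, there is a $G$-invariant differential operator $h_z$ such that $\cL(z)=dh_z+h_zd$.
\end{lemma}
\begin{proof}
For $X\in\kg$, we have $\cL(X)=d\iota_X+\iota_Xd+\mu(X)$, where $\iota_X$ is contraction with the induced vector field and $\mu(X)$ is a skew-Hermitian endomorphism of $E$. It commutes with $d$, so it is parallel. By flatness, $X\mapsto d\iota_X+\iota_Xd$ is a representation of $\kg$. It commutes with $\mu$, so $\mu$ is a representation too. Decompose $E$ into isotypical components for $\mu$. On each of these, $\mu|_{\mathcal Z}$ is a character $\chi$.

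The formula
\[
h(X_1\otimes\cdots\otimes X_k):=\sum_j\mu(X_1)\cdots\mu(X_{j-1})\,\iota_{X_j}\,\cL(X_{j+1})\cdots\cL(X_k)
\]
defines a $G$-equivariant map on the tensor algebra, and a telescoping sum gives $dh+hd=\cL-\mu$. Apply $h$ to an invariant tensor representing $z$.
\end{proof}

Only the diagonal blocks of $A$ contribute to $\Tr_g(A\phi(D))$, so we may assume that there is one summand.

\begin{proposition}\label{prop ss}
For Schwartz functions $\phi$ on $\R$, the trace $\Tr_g(A\phi(D))$ converges absolutely, and is bounded by a Schwartz seminorm of $\phi$. If $\ep$ is small and $\supp\phi\subset[-\ep,\ep]$, then
\[
|\Tr_g(A\phi(D))|\leq C\ep^\delta\|\phi\|_\infty.
\]
\end{proposition}
\begin{proof}
Let $T=\phi(D)$. By \eqref{eq Trg}, it is enough to estimate $O_g(f)$ for $f(x)=(xTu,u')$, where $u$ and $u'$ are delta sections of norm at most $1$ at a point $m\in\supp\psi$. Left and right derivatives of $f$ have the same form, with derivatives of delta sections.

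For any such $u$ and large $N$, the Sobolev inequality and properness of the action give $\int_G|(s,xu)|^2dx\leq C\|s\|_{H^N}^2$. So the map $\Phi_u\xi:=\int_G\xi(x)xu\,dx$ is bounded from $L^2(G)$ to $H^{-N}$. The image of $f$ in the right regular representation is $\Phi_{u'}^*T\Phi_u$. Hence, for any equivariant smoothing operator $T$,
\begin{equation}\label{eq coeff}
\|f\|_{L^2(G)}+\|f\|_{C_r^*(G)}\leq C\|T\|_{H^{-N}\to H^N},
\end{equation}
and likewise for each derivative of $f$, with a larger $N$.

Write $\phi=\sum_{j\geq1}\phi^{(j)}$, where the Fourier transform of $\phi^{(j)}$ is supported in $[-j,j]$, and the seminorms of $\phi^{(j)}$ decrease rapidly in $j$. The function $f$ for $\phi^{(j)}$ vanishes unless $\dist(xm,m)\leq j$, which implies $|x|\leq Cj$ by the \v{S}varc--Milnor lemma. So by \eqref{eq coeff}, $\phi\mapsto f$ is continuous into $\cC(G)$. With (1), this proves the first claim.

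Now let $\supp\phi\subset[-\ep,\ep]$, and $P_\ep:=1_{[-\ep,\ep]}(D)$, with $\ep\leq1$. This projection commutes with $G$, and hence with $\cL(z_i)$. So
\begin{equation}\label{eq z small}
\|\cL(z_i)P_\ep\|=\|(P_\ep d)(h_{z_i}P_\ep)+(P_\ep h_{z_i})(dP_\ep)\|\leq C_1\ep.
\end{equation}
Let $f_j$ be the function $f$ for the operator $\cL(z_i)^jT$. By \eqref{eq coeff}, $\|f_j\|_{C_r^*(G)}\leq C(C_1\ep)^j\|\phi\|_\infty$. If $\pi$ is tempered and $z_i$ acts on its contragredient as $\zeta$, then $\pi(f_j)=\zeta^j\pi(f)$. Letting $j\to\infty$, we see that $\pi(f)=0$ unless $\pi$ is $C_1\ep$-close.

It remains to bound the traces in lemma \ref{lem close}. Let $\Omega$ be a power of $1-\sum X_j^2$, for an orthonormal basis $\{X_j\}$ of the Lie algebra of $K$. The restriction of $\pi=\pi_{\sigma,\nu}$ to $K$ is independent of $\nu$, and contains each $K$-type at most a constant times its dimension. So for a large enough power, $\pi(\Omega)^{-1}$ has bounded trace norm for $\sigma\in\Sigma$. Then $|\tr\pi(f)|\leq C\|\pi(\Omega)\pi(f)\|\leq C\|\phi\|_\infty$, by \eqref{eq coeff} for a left derivative of $f$.
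\end{proof}

\begin{proof}[Proof of theorem \ref{thm ss}]
Let $\varrho\in C_c^\infty(\R)$ have small support and equal $1$ near $0$. Then $(1-\varrho(x))e^{-tx^2}$ tends to zero exponentially fast in the Schwartz space, and so does its contribution to $\Tr_g(Ae^{-t\Delta})$.

Suppose that $\delta>0$. A dyadic partition of unity writes $\varrho(x)e^{-tx^2}$ as a finite sum over $j\geq0$ of functions supported where $|x|\leq2^jt^{-1/2}$, and bounded by $Ce^{-4^{j-2}}$. By proposition \ref{prop ss},
\[
|\Tr_g(Ae^{-t\Delta})|\leq Ct^{-\delta/2}.
\]
For $g=e$, this implies that $P=0$.

Suppose that $\delta=0$. The map $s\mapsto(x\mapsto\sqrt\psi\,x^{-1}s)$ embeds $L^2(W)$ into a multiple of $L^2(G)$. By the Plancherel theorem, \eqref{eq z small} and lemma \ref{lem close}, the image of $P_\ep$ is, for small $\ep$, a sum of copies of finitely many discrete series representations. These have positive formal degrees and $\Tr_e(P_\ep)<\infty$, so the sum is finite. Thus $D$ has finite spectrum near $0$. Shrinking the support of $\varrho$, we get $\varrho(D)=P$, and (b) follows. If $P=0$, then by lemma \ref{lem GS} one $\varrho$ works along a whole path.

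In both cases, corollary \ref{cor crit} completes the proof.
\end{proof}

\section{Hyperbolic manifolds}

Let $n=2k+1\geq3$ and $L=\SO_0(n,1)$. Let $G=\Gamma<L$ be a torsion-free, cocompact lattice, acting on hyperbolic space $M=L/\SO(n)$. Let $g\neq e$, so that $Z\cong\Z$ acts cocompactly on the axis of $g$. A flat bundle $E$ now only multiplies $\cT_g$ by the value at $g$ of the character of a unitary representation, so we take $E$ to be the trivial line bundle.

We consider an arbitrary $\Gamma$-invariant metric. Objects belonging to the hyperbolic metric carry an index $0$, and all distances are hyperbolic. The letter $\theta$ denotes a small positive constant that may decrease from line to line. The Schatten norms for the von Neumann traces $\Tr_e$ of $\Gamma$ and $\Tr_Z$ of $Z$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{p,Z}$.

\subsection{The hyperbolic metric}

Let $\gamma=i^{k+1+p(p+1)}\star$ on $p$-forms. Then $\gamma^2=1$ and $d^*=\gamma d\gamma$. The signature operator $B=\gamma d+d\gamma$ is self-adjoint, has square $\Delta$, and preserves the parity of degrees. Its even and odd parts are conjugate via $\gamma$. Until proposition \ref{prop hyp}, we restrict it to forms whose degree has the parity of $k$, and take $A$ to act on these. It preserves the space $\cH$ of coexact $L^2$-forms of degree $k$. Let $\Pi$ be the orthogonal projection onto $\cH$.

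We recall the Plancherel theorem for forms on hyperbolic space \cite{CH,Pedon}. There are no $L^2$-harmonic forms, and the spectrum of $\Delta_0$ on coexact $p$-forms is $[(k-p)^2,\infty)$. The space $\cH_0$ is the direct integral over $\nu\in\R$, with density $c\prod_{j=1}^k(\nu^2+j^2)$, of pairwise inequivalent, irreducible unitary principal series representations $\pi_\nu$. The operator $B_0$ acts on $\pi_\nu$ as $\nu$. From now on, $B_0$ denotes its restriction to $\cH_0$, and functions of it are extended by zero. So $\phi(B_0)$ has kernel $\int\phi(\nu)e_\nu\,d\nu$, where $e_\nu$ is the density times a matrix coefficient of $\pi_\nu$. Harish-Chandra's bound on these coefficients gives, for $|\nu|\leq1$,
\begin{equation}\label{eq spherical}
\|e_\nu(m,m')\|+\|\partial_\nu e_\nu(m,m')\|\leq C\xi(\dist(m,m')),\qquad\xi(s):=(1+s)^2e^{-ks}.
\end{equation}

Write $P_\ep^0:=1_{[-\ep,\ep]}(B_0)$ and $P_\ep:=1_{[-\ep,\ep]}(B)$. Then $\Tr_e(P_\ep^0)\asymp\ep$ for $\ep\leq1$. By lemma \ref{lem GS}, $\ker\Delta=0$, the operators $\Delta^{k-1}$ and $B|_{\cH^\perp}$ are invertible, and
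\begin{equation}\label{eq density}
\Tr_e(P_\ep)\leq C(\ep+\ep^n).
\end{equation}

Let $r(m)$ be the distance from $m$ to the axis of $g$, and $f(m)$ the arc length coordinate of the nearest point on the axis. Then $f$ is smooth, $f(gm)=f(m)+\ell$ with $\ell>0$, and $|df|_0=1/\cosh r$. The volume form in Fermi coordinates is at most $Ce^{2kr}\,dr\,df\,d\omega$.

\begin{lemma}\label{lem tube}
For $0<\beta\leq1$, the kernel $e^{-\beta r(m)}\xi(\dist(m,m'))e^{-\beta r(m')}$ defines a bounded operator on $L^2(M)$.
\end{lemma}
\begin{proof}
Write $s=\dist(m,m')$, $r'=r(m')$ and $f'=f(m')$. Where $|f-f'|\leq1$, we have $s\leq r+r'+1$, so the kernel is at most $C\xi(s)e^{-\beta s}$. This radial kernel defines a bounded operator, by Schur's test with the positive spherical function, which is $\cO(\xi)$. Where $|f-f'|>1$, the inequality
\[
\cosh s\geq\cosh r\cosh r'\,(\cosh(f-f')-1)
\]
gives $s\geq r+r'+|f-f'|-C$. There the kernel is at most $Ce^{-(k+\beta/2)(r+r')}e^{-|f-f'|/2}$. This is the tensor product of a bounded operator of rank one and a convolution by an $L^1$-function.
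\end{proof}

\subsection{Homogenisation}

Let $\cE$ be the set of bounded, $\Gamma$-equivariant operators $T$ on $L^2\Omega^k$ with the following property: for all $\rho\geq1$, there is an equivariant $T_\rho$ of propagation at most $\rho$ such that $\|T-T_\rho\|\leq Ce^{-c\rho}$. This is an algebra. It contains the invariant bundle endomorphisms, and is closed under adjoints for either metric.

\begin{lemma}\label{lem local}
We have $\Pi,\Pi_0\in\cE$. For $T\in\cE$ and small $|\beta|$, the operator $e^{-\beta r}Te^{\beta r}$ is bounded.
\end{lemma}
\begin{proof}
On $k$-forms, $1-\Pi=\int_0^\infty de^{-t\Delta^{k-1}}d^*\,dt$. The integral over $t>\rho$ has norm at most $e^{-c\rho}$. For $t\leq\rho$, subtracting $\phi_{\rho/\sqrt t}(\sqrt tD)$ from the heat operator leaves propagation at most $C\rho$. By \eqref{eq tail}, the error is at most $C\int_0^\rho t^{-1}e^{-\rho^2/20t}dt\leq Ce^{-c\rho}$.

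Any $T\in\cE$ is a sum of operators $T^{(j)}$ with propagation at most $j$ and norm at most $Ce^{-cj}$. With respect to the shells $\{i\leq r<i+1\}$, the operator $T^{(j)}$ has at most $2j+3$ nonzero diagonals. So its conjugate by $e^{\beta r}$ has norm at most $Cje^{(|\beta|-c)j}$.
\end{proof}

The next proposition is the key step. It says that elements of $\cE$ act as scalars at low energy. We use exponential mixing (see section 2.4 in \cite{KM}): there is an $N$ such that for smooth functions $u,u'$ on $\Gamma\backslash L$ with mean zero, and $h\in L$,
\begin{equation}\label{eq mixing}
\Bigl|\int_{\Gamma\backslash L}u(x)u'(xh)\,dx\Bigr|\leq Ce^{-c|h|}\|u\|_{C^N}\|u'\|_{C^N}.
\end{equation}
Here $|h|=\dist(ho,o)$, and $o$ is the point fixed by $\SO(n)$.

\begin{proposition}\label{prop hom}
For every $T\in\cE$, there is a number $a(T)$ such that for $\ep\leq1$,
\[
\|P_\ep^0(T-a(T))P_\ep^0\|_2\leq C\ep^{1/2+\theta}.
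\]
The constants depend only on $\|T\|$ and on the constants in the definition of $\cE$.
\end{proposition}
\begin{proof}
Fix an even Schwartz function $\sigma$ with $\sigma(0)=1$ and $\supp\hat\sigma\subset[-1,1]$, and let $S_\rho:=\sigma(D_0)T_\rho\sigma(D_0)$. Then
\begin{equation}\label{eq hom1}
\|P_\ep^0(T-S_\rho)P_\ep^0\|_2\leq C(\ep+e^{-c\rho})\ep^{1/2}.
\end{equation}
View $k$-forms as $\SO(n)$-equivariant functions $L\to\bigwedge^k\C^n$. The kernel $\kappa$ of $S_\rho$ is then a matrix-valued function on $L\times L$, whose derivatives along left invariant vector fields are bounded uniformly in $\rho$. For $y\in L$, the function $\kappa_y(x):=\kappa(x,xy)$ descends to $\Gamma\backslash L$. It is zero unless $|y|\leq\rho+2$. Since $\|\Ad(y)\|\leq Ce^{|y|}$, its $C^N$-norm is at most $e^{C\rho}$.

Write $\kappa_y=\bar\kappa_y+\kappa_y'$, where $\bar\kappa_y$ is the mean value, and correspondingly $S_\rho=\bar S_\rho+S'_\rho$. Let $p(x^{-1}x')$ be the kernel of $P_\ep^0$. Then $p\in L^2(L)$, and $\|p(h)\|\leq C\ep\,\xi(|h|)$ by \eqref{eq spherical}. We have
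\begin{multline*}
\|P_\ep^0S'_\rho P_\ep^0\|_2^2=\Tr_e(S'_\rho P_\ep^0S_\rho'^*P_\ep^0)\\
=\int_{L^3}\int_{\Gamma\backslash L}\tr\bigl(\kappa'_y(x)\,p(y^{-1}hy')\,\kappa'_{y'}(xh)^*\,p(h^{-1})\bigr)\,dx\,dh\,dy\,dy'.
\end{multline*}
Apply \eqref{eq mixing} to the inner integral. The variables $y$ and $y'$ range over sets of volume at most $e^{C\rho}$, on which $\xi(|y^{-1}hy'|)\leq e^{C\rho}\xi(|h|)$. So
\begin{equation}\label{eq hom2}
\|P_\ep^0S'_\rho P_\ep^0\|_2^2\leq e^{C\rho}\ep^2\int_L\xi(|h|)^2e^{-c|h|}\,dh.
\end{equation}
The last integral converges, because the radial density of the Haar measure is $\cO(e^{2k|h|})$.

The operator $\bar S_\rho$ is the average of the conjugates of $S_\rho$ over $L/\Gamma$. It is $L$-equivariant, so its compression to $\cH_0$ is a function $a_\rho(B_0)$. Here $a_\rho$ is the spherical transform of $y\mapsto\bar\kappa_y$, that is, its integral against a matrix coefficient of $\pi_\nu$. So $a_\rho$ is Lipschitz on $[-1,1]$ with constant $e^{C\rho}$, and
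\begin{equation}\label{eq hom3}
\|P_\ep^0(\bar S_\rho-a_\rho(0))P_\ep^0\|_2\leq e^{C\rho}\ep^{3/2}.
\end{equation}
Furthermore, $|a_\rho(0)-a_{\rho'}(0)|\leq\|S_\rho-S_{\rho'}\|$. So $a_\rho(0)$ has a limit $a(T)$, and differs from it by at most $Ce^{-c\rho}$. By \eqref{eq hom1}--\eqref{eq hom3}, the norm to be estimated is at most $C\ep^{1/2}(e^{-c\rho}+e^{C\rho}\ep^{1/2})$. Take $\rho-1$ to be a small multiple of $\log(1/\ep)$.
\end{proof}

In particular, $a(T)=\lim_{\ep\to0}\Tr_e(P_\ep^0TP_\ep^0)/\Tr_e(P_\ep^0)$. So $|a(T)|\leq\|T\|$, and $a(T)\geq c$ if $T\geq c$ on $\cH_0$.

\subsection{Resolvent estimates}

Let $z\neq0$ satisfy $|\Imag z|\geq|\Real z|/2$, and write $\eta=|z|$ and $R=(B-z)^{-1}$. Then $|\nu-z|\geq c(|\nu|+\eta)$ for real $\nu$, so $\|R(1-\Pi)\|\leq C$.

Both $\cH$ and $\cH_0$ are complements of the exact $k$-forms, so $J:=\Pi|_{\cH_0}$ is an isomorphism onto $\cH$. Let $H$ be the bundle endomorphism such that $(u,u')_{L^2}=(Hu,u')_{L^2,0}$. Then $J^*=\Pi_0H\Pi$. Because $dJ=d$ and $H\gamma=\gamma_0$, we have $J^*BJ=B_0$. Set
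\[
Q:=J^*J\in\cE,\qquad q:=a(Q)\geq c,\qquad R_Q:=(B_0-zQ)^{-1},\qquad R_0:=(B_0-zq)^{-1}.
\]
Then $R\Pi=JR_QJ^*$, and $\|R_Q\|\leq C/\eta$. By the resolvent identity, $R_Q=U_1R_0=R_0U_2$, where $U_1=1+zR_Q(Q-q)$ and $U_2=1+z(Q-q)R_Q$ are uniformly bounded. It also gives
\begin{equation}\label{eq res id}
R_Q-R_0=zU_1R_0(Q-q)R_0.
\end{equation}

Let $w:=e^{-r/2}$, and let $\chi_\rho$ be the indicator function of the tube $\{r\leq\rho\}$. Modulo $Z$, this tube is covered by $Ce^{2k\rho}$ fundamental domains for $\Gamma$. So $\Gamma$-equivariant operators $S$ satisfy
\begin{equation}\label{eq Gamma Z}
\|\chi_\rho S\|_{2,Z}\leq Ce^{k\rho}\|S\|_2,\qquad\|\chi_\rho S\chi_\rho\|_{1,Z}\leq Ce^{2k\rho}\|S\|_1.
\end{equation}
The second inequality follows from the first by factorising $S$.

\begin{lemma}\label{lem res}
We have $\|e^{-r/4}R\|\leq C\eta^{-1/2}$, and for $2n<p\leq\infty$,
\[
\|wJR_0^2J^*w\|+\|wRw\|_{p,Z}\leq C\log(2+1/\eta).
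\]
\end{lemma}
\begin{proof}
Fix a small $\beta\leq1/4$. The part of $R_0$ where $|\nu|>1$ is uniformly bounded. By \eqref{eq spherical} and lemma \ref{lem tube}, for $\eta\leq1$,
\[
\|e^{-\beta r}R_0\|^2\leq C+C\int_{-1}^1|\nu-zq|^{-2}d\nu\leq C/\eta.
\]
Since $R\Pi=\Pi R_0U_2J^*$, lemma \ref{lem local} gives the first claim. For $\eta\geq1$ that claim is trivial.

Next, $\int_{-1}^1(\nu-zq)^{-2}d\nu$ is bounded, and $\|e_\nu-e_0\|\leq C|\nu|\xi$. So the kernel $\int_{-1}^1(\nu-zq)^{-2}e_\nu\,d\nu$ is at most $C\log(2+1/\eta)\xi$. Lemmas \ref{lem tube} and \ref{lem local} now bound $wJR_0^2J^*w$.

For $\ep\leq1$, the first claim with $z=i\ep$ gives $\|\chi_\rho P_\ep\|\leq Ce^{\rho/4}\ep^{1/2}$. By \eqref{eq density} and \eqref{eq Gamma Z}, $\|\chi_\rho P_\ep\|_{2,Z}\leq Ce^{k\rho}\ep^{1/2}$. Hence
\[
\|\chi_\rho P_\ep\|_{2p,Z}\leq Ce^{(1/4+k/p)\rho}\ep^{1/2}.
\]
For $\ep\geq1$, we similarly get the bound $Ce^{k\rho/p}\ep^{n/2p}$. As $k/p<1/4$, summing over shells gives $\|wP_\ep\|^2_{2p,Z}\leq C\min(\ep,\ep^{1/2})$. Decomposing the spectrum of $B$ dyadically, we conclude that
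\[
\|wRw\|_{p,Z}\leq C\sum_{j\in\Z}\frac{\min(2^j,2^{j/2})}{2^j+\eta}\leq C\log(2+1/\eta).\qedhere
\]
\end{proof}

Lemma \ref{lem res} gives $\|wRARw\|\leq C/\eta$, and we need to gain a power of $\eta$. For this we use the weaker norm
\[
\|S\|_*:=\inf\{\|S_1\|_1+\|S_2\|;\ S=S_1+S_2\}
\]
on $\Gamma$-equivariant operators, and its analogue $\|\cdot\|_{*,Z}$. Note that $\|S'SS''\|_*\leq\|S'\|\|S\|_*\|S''\|$. Splitting $|S|$ at the level $\|S\|_2$ shows that $\|S\|_*\leq2\|S\|_2$.

\begin{lemma}\label{lem gain}
For $\eta\leq1$, we have $\|wRARw\|_{*,Z}\leq C\eta^{-1+\theta}$.
\end{lemma}
\begin{proof}
Let $T\in\cE$ and $T':=T-a(T)$. We first show that
\begin{equation}\label{eq RTR}
\|R_0T'R_0\|_*\leq C\eta^{-1+\theta}.
\end{equation}
Let $\theta_0$ be the exponent in proposition \ref{prop hom}, and $\ep:=\eta^{1/(1+\theta_0)}$. Write $R_0=R'+R''+R'''$, according to the regions $|\nu|\leq\ep$, $\ep<|\nu|\leq1$ and $|\nu|>1$. Then $\|R'\|_2\leq C\eta^{-1/2}$, $\|R''\|_2\leq C\ep^{-1/2}$ and $\|R'''\|\leq C$. We have
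\[
\|R'T'R'\|_1\leq\|R'\|_2\,\|P_\ep^0T'P_\ep^0\|_2\,\|R'\|\leq C\eta^{-3/2}\ep^{1/2+\theta_0}=C\eta^{-1/2}\ep^{-1/2}.
\]
The other eight products satisfy the same bound in the norm $\|\cdot\|_*$, using only that $T'$ is bounded. This proves \eqref{eq RTR}.

By \eqref{eq res id} and \eqref{eq RTR} for $T=Q$, we get $\|R_Q-R_0\|_*\leq C\eta^\theta$. Now take $T=J^*AJ$. Since $R_Q$ and $R_0$ have norms $\cO(1/\eta)$, another application of \eqref{eq RTR} gives
\[
\|R_QTR_Q-a(T)R_0^2\|_*\leq C\eta^{-1+\theta}.
\]
The operator $RAR$ differs from $JR_QTR_QJ^*$ by terms containing the bounded factor $R(1-\Pi)$. These are $\cO(\eta^{-1/2})$ in the norm $\|\cdot\|_*$, because $R_0$, and hence $R$, is. So
\[
\|RAR-a(T)JR_0^2J^*\|_*\leq C\eta^{-1+\theta}.
\]

Finally, write $w=w\chi_\rho+w(1-\chi_\rho)$ on both sides of $RAR$. By lemma \ref{lem res}, $\|w(1-\chi_\rho)R\|\leq Ce^{-\rho/4}\eta^{-1/2}$, and similarly for $R^*$. With \eqref{eq Gamma Z} and lemma \ref{lem res}, we obtain
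\[
\|wRARw\|_{*,Z}\leq C\bigl(\log(2+1/\eta)+e^{2k\rho}\eta^{-1+\theta}+e^{-\rho/4}\eta^{-1}\bigr).
\]
Take $\rho$ to be a small multiple of $\log(1/\eta)$.
\end{proof}

\subsection{Lott's conjecture}

\begin{proposition}\label{prop hyp}
On forms of all degrees, for $t\geq1$ and $a\in\{0,1\}$,
\[
|\Tr_g(AB^ae^{-t\Delta})|\leq Ct^{-a/2-\theta}.
\]
\end{proposition}
\begin{proof}
Only the part of $A$ that preserves parity contributes. After conjugating by $\gamma$ if necessary, we may again restrict to degrees with the parity of $k$.

Let $\phi(z)=z^ae^{-tz^2}$, and let $\kappa$ be the kernel of $\phi(B)$. Let $\cC_t$ be the boundary of the region $|\Imag z|\leq t^{-1/2}+|\Real z|/2$. Then $|e^{-tz^2}|\leq Ce^{-ct|z|^2}$ on $\cC_t$, and $\phi(B)=-\frac1{2\pi i}\int_{\cC_t}\phi(z)R\,dz$.

The commutator $b:=[B,f]$ is a $Z$-invariant bundle endomorphism of size $\cO(e^{-r})$. So $b=wb'w$ with $b'$ bounded. For real $s$, we have $e^{-isf}\phi(B)e^{isf}=\phi(B+isb)$. Differentiate this $j:=2n+2$ times at $s=0$, using the Neumann series for the resolvent. We find that
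\[
-\frac{j!}{2\pi i}\int_{\cC_t}\phi(z)R(bR)^j\,dz
\]
has the kernel $(f(m)-f(m'))^j\kappa(m,m')$. At the points $(g^{-1}m,m)$, this kernel equals $\ell^j\kappa$.

Now $R(bR)^j=RwYwR$, where $Y:=b'(wRwb')^{j-1}$. By H\"older's inequality and lemma \ref{lem res}, with $p=j-1$ and $p=\infty$,
\[
\|Y\|_{1,Z}+\|Y\|\leq C\log^{j-1}(2+1/|z|).
\]
So the contour integral converges in the norm $\|\cdot\|_{1,Z}$. The trace $\Tr_Z$ of a trace class operator with a smooth kernel is the integral of that kernel over the diagonal modulo $Z$. By \eqref{eq Trg} and cyclicity of $\Tr_Z$, we obtain
\[
\Tr_g(A\phi(B))=-\frac{j!}{2\pi i\,\ell^j}\int_{\cC_t}\phi(z)\Tr_Z(g\,wRARw\,Y)\,dz.
\]
The trace on the right is at most $\|wRARw\|_{*,Z}(\|Y\|_{1,Z}+\|Y\|)$ in absolute value. This is bounded for $|z|\geq1$. By lemma \ref{lem gain}, it is at most $C|z|^{-1+\theta}$ for $|z|\leq1$. The substitution $z\mapsto t^{-1/2}z$ gives the claim.
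\end{proof}

\begin{proof}[Proof of theorem \ref{thm Lott}]
The delocalised Betti numbers are the limits of $\Tr_g(e^{-t\Delta^p})$ as $t\to\infty$. By proposition \ref{prop hyp}, they are zero and $T_g$ converges. Lott's torsion is then $2\log T_g$, and it is independent of the metric by corollary \ref{cor crit}.

Let $1_p$ and $1_{\rm ev}$ be the projections onto forms of degree $p$ and of even degree. The delocalised $\eta$-invariant is
\[
\frac2{\sqrt\pi}\int_0^\infty\Tr_g(1_{\rm ev}Be^{-s^2\Delta})\,ds.
\]
It converges at infinity by proposition \ref{prop hyp}, and at zero because $g$ has no fixed points. Along a path, Duhamel's formula gives, as in section 2 of \cite{Lott99},
\[
\partial_\tau\Tr_g(1_{\rm ev}Be^{-s^2\Delta})=\partial_s\bigl(s\Tr_g(1_{\rm ev}\dot Be^{-s^2\Delta})\bigr).
\]
Here $\dot B=\dot\gamma d+d\dot\gamma$, and $d=\sum_p1_{p+1}\gamma B1_p$. As $d$ and $1_p$ commute with $\Delta$, cyclicity turns the last trace into a bounded multiple of $\Tr_g(ABe^{-s^2\Delta})$ for some $A$. So the expression in brackets is $\cO(s^{-2\theta})$ as $s\to\infty$, uniformly in $\tau$. It also tends to zero uniformly as $s\downarrow0$. Integrating over $\tau$ and $s$ completes the proof.
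\end{proof}

\section{Examples}

Both parts of theorem \ref{thm ex} use a compact manifold whose cohomology is seen by $\Tr_g$, but does not contribute to $\ker\Delta$.

\begin{lemma}\label{lem nonconst}
Let $X$ be a closed, connected, oriented manifold of even dimension $m$, with Euler characteristic zero. Let $E\to X$ be a flat, unitary bundle with $H^*(X;E)\neq0$. Then on $N=X\times S^1$, the function $\Str(Fe^{-t\Delta_N})$ decays exponentially for every metric, and the Ray--Singer torsion $T(N)$ depends on the metric.
\end{lemma}
\begin{proof}
Let $b_p=\dim H^p(X;E)$. By the K\"unneth formula, $\Str(FP)=-\sum_p(-1)^pb_p=0$, which gives the first claim. Let $\Psi$ be the alternating sum of the logarithms of the Gram determinants of fixed bases of $H^p(N;E)$, for the $L^2$-inner product of harmonic forms. Then $\dot\Psi=\Str(UP)$. So by lemma \ref{lem var} for the trivial group, $2\log T(N)+\Psi$ is constant.

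Fix a metric $\lambda$ on $X$. For $h\in C^\infty(X)$, consider the quadratic form $q_h[\omega]=\inf\int_X|\omega|^2e^h$ on $H^p(X;E)$, where the infimum is over all representatives. Let $\Phi(h)$ be the alternating sum of its log-determinants. Harmonic forms for the metric $\lambda+e^{2h}d\vartheta^2$ on $N$ are rotation invariant. Hence for this metric, $\Psi=\Phi(h)-\Phi(-h)$ up to a constant.

Let $f$ be a self-indexing Morse function on $X$, and $u\colon\R\to\R$ smooth and decreasing. Let $0<\ep<1/2$. The group $H^p(\{f\leq p-\ep/2\};E)$ is zero, so every class in degree $p$ has a representative supported where $f\geq p-\ep$. Also, restriction to $\{f<p+\ep\}$ is injective in degree $p$. So for $s>0$,
\[
c_\ep e^{su(p+\ep)}q_0\leq q_{su\circ f}\leq C_\ep e^{su(p-\ep)}q_0\quad\text{on }H^p(X;E).
\]
It follows that $\Phi(su\circ f)/s\to\sum_p(-1)^pb_pu(p)$ as $s\to\infty$. The same argument for $m-f$ gives $\Phi(-su\circ f)/s\to-\sum_p(-1)^pb_pu(m-p)$. Since $m$ is even and $b_p=b_{m-p}$, we get $\Psi/s\to2\sum_p(-1)^pb_pu(p)$. This is nonzero for a suitable $u$.
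\end{proof}

\begin{proof}[Proof of theorem \ref{thm ex}(a)]
Let $G=\Z^l\rtimes\{\pm1\}$ and $g=-1$, so that $Z=\{\pm1\}$ and $V(r)\asymp r^l$. Let $M_1=\R^l$ if $l$ is even. If $l$ is odd, let $M_1=\R^l\times S^1$, where $g$ also reflects the circle. Let $M=M_1\times N$, where $N$ is the $3$-torus with the trivial action, and let $E$ be trivial. We use products of the flat metric on $M_1$ with metrics on $N$. Then $\ker\Delta=0$ and $\Theta(t)\asymp t^{-l/2}$ for $t\geq1$.

On $\R^l$, \eqref{eq Trg} gives
\[
\Str_g(e^{-t\Delta})=\frac12\cdot2^l\int_{\R^l}(4\pi t)^{-l/2}e^{-|x|^2/t}\,dx=\frac12.
\]
The circle multiplies this by its Lefschetz number $2$. So on $M_1$, this supertrace is a constant $a\in\{1/2,1\}$. Since $\Str(e^{-t\Delta_N})=0$, we have $\cT_g(t)=a\Str(Fe^{-t\Delta_N})$ on $M$. By lemma \ref{lem nonconst} for the $2$-torus, $T_g=T(N)^a$ converges and is not constant.
\end{proof}

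\begin{proof}[Proof of theorem \ref{thm ex}(b)]
By \cite{Osin}, every countable torsion-free group embeds into a group with two generators and exactly two conjugacy classes. Let $\Gamma=\langle a,b\rangle$ be such a group that contains a free group of rank two. It is not amenable, so by Kesten's theorem \cite{Kesten}, $u:=4-a-a^{-1}-b-b^{-1}$ is invertible on $\ell^2\Gamma$.

Let $Y_0=(S^1\vee S^1)\times S^1$. Map its fundamental group onto $\Gamma$, sending the first two circles to $a$ and $b$, and the third to $e$. Let $E$ be the flat line bundle with holonomy $1$ on the first two circles and $-1$ on the third. Because of the third circle, the homology and cohomology of $Y_0$ with coefficients in $E$ and in $\ell^2\Gamma\otimes E$ vanish.

Form $Y$ by attaching a $3$-cell to $Y_0\vee S^2$ along $u\cdot[S^2]$. This adds to the chain complex of the universal cover a direct summand in degrees $3$ and $2$, with differential $u$. So $Y$ still has zero unreduced homology and cohomology with coefficients in $\ell^2\Gamma\otimes E$. With coefficients in $E$, the element $u$ acts as zero, and the homology is $\C$ in degrees $2$ and $3$.

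For $m\in\{9,10\}$, let $Y'$ be a smooth regular neighbourhood in $\R^m$ of a finite simplicial $3$-complex homotopy equivalent to $Y$. Let $X_m=\partial Y'$. By general position, $X_m$ is connected and has the same fundamental group as $Y$. Poincar\'e--Lefschetz duality and the exact sequence of $(Y',X_m)$ show that $H^*(X_m;\ell^2\Gamma\otimes E)=0$. They also show that $H^p(X_m;E)$ is $\C$ for $p=2,3,m-4,m-3$, and zero otherwise. By the de Rham theorem for flat Hilbert bundles \cite{Shubin}, $\Delta$ is invertible on the $\Gamma$-cover of $X_m$. Hence it is invertible on the $\Gamma$-cover of $X_9\times S^1$, for all metrics by lemma \ref{lem GS}.

Let $N$ be $X_9\times S^1$ or $X_{10}$, and let $M$ be its $\Gamma$-cover. The conjugacy class of any $g\neq e$ is $\Gamma\setminus\{e\}$. The heat kernel on $N$ is the sum of the translates of the one on $M$, so
\[
\cT_g(t)=\Str(Fe^{-t\Delta_N})-\cT_e(t).
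\]
Here $\cT_e$ decays exponentially, and $T_e$ is independent of the metric by theorem \ref{thm poly}. For $N=X_9\times S^1$, lemma \ref{lem nonconst} applies. So $T_g=T(N)/T_e$ converges for every metric, and is not constant. For $N=X_{10}$, we have $\cT_g(t)\to2-3+6-7=-2$, so \eqref{eq torsion} diverges for every metric.
\end{proof}

\end{document}
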